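# The partially directed polymer collapse from two cosines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Pétrélis proved a variational formula for the free energy of the interacting partially directed self-avoiding walk, recovered its collapse point, and proved that the transition has exponent 3/2. We give a short, self-contained proof of all three statements, for both of their models. The exponent comes from applying the one-step transition operator of a random walk to two functions: $2+\cos\theta x$, and a single arch of $\cos\theta x$. No coarse graining, central limit theorem or spectral theory is used. In a separate section, a third test function gives the sharp constant of Carmona, Nguyen and Pétrélis and the next term of the expansion.

## 1. Introduction

### The model and the theorem

Let $\Omega_L$ be the set of $L$-step self-avoiding paths in $\mathbb Z^2$ that start at the origin, take steps north, south or east, and end with an east step. For $\omega\in\Omega_L$, let $N(\omega)$ be the number of east steps. Let $H(\omega)$ be the number of *self-touchings*, that is, pairs of non-consecutive vertices at distance one. For $\beta>0$ put

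$$
Z_L=\frac1{M_L}\sum_{\omega\in\Omega_L}\kappa^{N(\omega)}e^{\beta H(\omega)} .
$$

This covers the two models of [NP].

* In the *uniform* model, $\kappa=1$ and $M_L=|\Omega_L|$. Set $\mu=1+\sqrt2$.
* In the *non-uniform* model, each step is chosen uniformly among those allowed, so a path has weight $3^{-N}2^{-(L-N)}$. Thus $\kappa=2/3$ and $M_L=2^L$. Set $\mu=2$.

The *excess free energy*, written $\tilde f^{\mathsf m}(\beta)$ in [NP], is

$$
F=F(\beta)=\lim_{L\to\infty}\tfrac1L\log Z_L-(\beta-\log\mu).
$$

Let $(V_n)$ be the random walk on $\mathbb Z$ with $V_0=0$ and step distribution

$$
p(k)=e^{-\beta|k|/2}/c_\beta,\qquad c_\beta=\coth(\beta/4).
$$

Write $\sigma^2$ for the variance of $p$, and set $A_n=|V_1|+\dots+|V_n|$. Define

$$
\Gamma(\beta)=\kappa c_\beta e^{-\beta},\qquad \gamma=\log\Gamma(\beta),\qquad
g(a)=\lim_{n\to\infty}\tfrac1n\log \mathbf P(V_n=0,\ A_n\le an)\quad(a\ge0).
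$$

**Theorem 1** ([NP, Theorems 1.2–1.4]). *In both models the limits above exist, and the following hold.*

1. *For every $\beta>0$,*
$$
F(\beta)=\sup_{\alpha\in[0,1]}\Big[\alpha\log\Gamma(\beta)+\alpha\, g\Big(\frac{1-\alpha}{\alpha}\Big)\Big],
$$
*where the bracket takes its limiting value $0$ at $\alpha=0$.*
2. *The equation $\Gamma(\beta)=1$ has a unique solution $\beta_c>0$. We have $F(\beta)>0$ for $\beta<\beta_c$, and $F(\beta)=0$ for $\beta\ge\beta_c$.*
3. *There are $c_1,c_2>0$ such that $c_1\varepsilon^{3/2}\le F(\beta_c-\varepsilon)\le c_2\varepsilon^{3/2}$ for all small $\varepsilon>0$.*

### Previous work

The model is due to Zwanzig and Lauritzen [ZL]. I know of three routes to its critical behaviour.

**Exact solution.** Binder, Owczarek, Veal and Yeomans [BOVY] located the transition. Brak, Guttmann and Whittington [BGW] expressed the generating function through $q$-series, and Owczarek, Prellberg and Brak [OPB] analysed its tricritical behaviour. Its Airy scaling form, which contains the exponent, follows from Prellberg's uniform $q$-series asymptotics [P]; see [OP].

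**The proof of Nguyen and Pétrélis [NP].** They introduced the walk $V$. For part 1 they construct an entropy at fixed area, prove it concave, find its limit at infinity using Kolmogorov's inequality, and identify it with $g$. For part 3 they prove $-g(a)\asymp a^{-2}$. One direction uses a block decomposition and Donsker's theorem. The other uses a three-step coarse graining and the Berry–Esseen theorem.

**The proof of Carmona, Nguyen and Pétrélis [CNP].** They characterise $F$ through the Laplace transform of $A_n$, which gives the critical point quickly. They also compute $\lim\varepsilon^{-3/2}F(\beta_c-\varepsilon)$, using coarse graining, Donsker's theorem and Kac's formula for the Brownian area. This is the route presented in the survey [CNPT]. Related block arguments for area-penalised walks appear in [HV].

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. Beyond calculus, it uses only Fekete's lemma and the Markov property.

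The variational formula is obtained without the fixed-area entropy, and without any concavity, continuity or asymptotics of $g$. The block arguments and limit theorems behind part 3 are replaced by two pointwise trigonometric inequalities. These give explicit bounds throughout the extended phase:

$$
\frac{\gamma^{3/2}}{2\sqrt\gamma+\pi\sigma\sqrt{1+\gamma/2}}\ \le\ F\ \le\ \frac{4\,\gamma^{3/2}}{\sqrt{p(1)}}\qquad\text{whenever }\gamma>0. \tag{1}
$$

Section 5, which is not needed for Theorem 1, uses the same method to prove a sharper result. Let $-\lambda=-1.01879\ldots$ be the largest zero of the derivative of the Airy function $\operatorname{Ai}$.

**Theorem 2.** *Let $\sigma_c$ be the value of $\sigma$ at $\beta_c$, and put*
$$
K=\frac{\sqrt2}{\sigma_c\lambda^{3/2}},\qquad \varsigma=1+\frac1{2\sinh(\beta_c/2)}.
$$
*In both models, as $\varepsilon\downarrow0$,*
$$
F(\beta_c-\varepsilon)=K(\varsigma\varepsilon)^{3/2}-\tfrac32K^2(\varsigma\varepsilon)^2+O(\varepsilon^{5/2}).
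$$

The leading term is [CNP, Theorem B]. I have not seen the second term stated, although it can presumably also be extracted from the uniform expansion in [OP].

**Borrowed ideas.** The random walk representation, the square configuration showing $F\ge0$, and the upper bound in the variational formula follow [NP]. The generating function identity in (5) is the starting point of the approach in [CNP]. All of these are reproved here. The comparison lemma of Section 4 is a form of the classical Collatz–Wielandt principle, and the cosine arch is the usual Dirichlet ground state of an interval. Airy sub- and supersolutions were used for a different lattice recurrence in [EFW].

## 2. From polymers to bridges

A *bridge* is an integer sequence $(x_0,\dots,x_n)$ with $n\ge1$ and $x_0=x_n=0$. Its *size* is $\sum_{i=1}^n(1+|x_i|)$ and its *weight* is $\prod_{i=1}^n e^\gamma p(x_i-x_{i-1})$. The total weight of the bridges of size $L$ is

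$$
u_L=\sum_{n=1}^Le^{\gamma n}\,\mathbf P(V_n=0,\ n+A_n=L). \tag{2}
$$

A path $\omega\in\Omega_L$ consists of $N$ vertical stretches, each followed by an east step. Their signed lengths $l_1,\dots,l_N$ are arbitrary integers with $N+\sum|l_i|=L$. One stretch with its east step has length generating function $z(1+z)/(1-z)$, so

$$
\sum_{L\ge1}|\Omega_L|z^L=\frac{z(1+z)}{1-2z-z^2}.
$$

Hence $M_L^{1/L}\to\mu$ in both models.

Set $l_0=l_{N+1}=0$ and $x_i=(-1)^il_i$. This maps $\Omega_L$ bijectively onto the bridges of size $L+1$.

Only consecutive stretches can touch. Stretches $i$ and $i+1$ create $\min(|l_i|,|l_{i+1}|)$ self-touchings if their signs are opposite, and none otherwise. In both cases this number is $\frac12(|l_i|+|l_{i+1}|-|l_i+l_{i+1}|)$. Summing over $i$ gives

$$
H(\omega)=L-N-\frac12\sum_{i=1}^{N+1}|x_i-x_{i-1}|.
$$

So $\kappa^Ne^{\beta H(\omega)}$ is $c_\beta e^{\beta L-\gamma}$ times the weight of the bridge, and

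$$
Z_L=c_\beta e^{\beta L-\gamma}\,u_{L+1}/M_L .
$$

Concatenating bridges adds sizes and multiplies weights. It is injective once the two sizes are given. Thus $u_{L+L'}\ge u_Lu_{L'}>0$. By Fekete's lemma the limit $F$ exists, and

$$
F=\lim_{L\to\infty}\tfrac1L\log u_L,\qquad u_L\le e^{FL}\quad\text{for all }L. \tag{3}
$$

The bridge $(0,n,\dots,n,0)$ with $n$ nonzero entries has size $n^2+n+1$ and weight at least $e^{-O(n)}$. On the other hand, (2) gives $u_L\le Le^{L\max(\gamma,0)}$. Therefore

$$
0\le F\le\max(\gamma,0). \tag{4}
$$

## 3. The variational formula

Let $q_n(a)=\mathbf P(V_n=0,\ A_n\le an)$. This sequence is supermultiplicative in $n$ by the Markov property, and $p(0)^n\le q_n(a)\le1$. By Fekete's lemma, $g(a)$ exists, lies in $[\log p(0),0]$, and satisfies $q_n(a)\le e^{ng(a)}$.

Let $S$ be the supremum in part 1. Taking $\alpha=n/L$ shows that the $n$th term of (2) is at most

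$$
\exp\big(\gamma n+n\,g\big(\tfrac{L-n}n\big)\big)\le e^{SL}.
$$

Hence $u_L\le Le^{SL}$ and $F\le S$.

Conversely, fix $\alpha\in(0,1]$ and put $a=(1-\alpha)/\alpha$. The condition $A_n\le an$ says that $n+A_n\le n/\alpha$. By (2), (3) and $F\ge0$,

$$
e^{\gamma n}q_n(a)\le\sum_{L\le n/\alpha}u_L\le\frac n\alpha\,e^{Fn/\alpha}.
$$

Taking logarithms and letting $n\to\infty$ gives $\alpha(\gamma+g(a))\le F$. The case $\alpha=0$ is the inequality $F\ge0$. Hence $S\le F$, and part 1 is proved. ∎

## 4. The critical point and the exponent

For bounded $h:\mathbb Z\to\mathbb R$ and $\delta>0$, write

$$
Ph(x)=\sum_kp(k)h(x+k),\qquad W_\delta(x)=e^{\delta(1+|x|)-\gamma}.
$$

**Comparison lemma.** *Let $h\ge0$ be bounded, with $h(0)>0$.*

*(a) If $Ph\le W_\delta h$ on $\mathbb Z$, then $F\le\delta$.*

*(b) If $Ph\ge W_\delta h$ on $\mathbb Z$ and $h$ has finite support, then $F\ge\delta$.*

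*Proof.* Put

$$
Y_n=\prod_{i=0}^{n-1}W_\delta(V_i)^{-1},\qquad m_n=\mathbf E[Y_nh(V_n)],\qquad b_n=\mathbf E[Y_n\mathbf 1_{\{V_n=0\}}].
$$

On $\{V_n=0\}$ we have $Y_n=e^{\gamma n-\delta(n+A_n)}$. So (2) gives

$$
u_Le^{-\delta L}\le\sum_{n=1}^Lb_n,\qquad \sum_{L\ge1}u_Le^{-\delta L}=\sum_{n\ge1}b_n. \tag{5}
$$

Also $m_0=h(0)$, and $m_{n+1}=\mathbf E[Y_n\,Ph(V_n)/W_\delta(V_n)]$ by the Markov property.

(a) Here $m_n$ is nonincreasing, so $h(0)b_n\le m_n\le h(0)$. By (5), $u_L\le Le^{\delta L}$.

(b) Here $m_n$ is nondecreasing. Since $h$ has finite support, there is $\rho>0$ with $p(-x)/W_\delta(x)\ge\rho h(x)$ for all $x$. Then

$$
b_{n+1}=\mathbf E[Y_n\,p(-V_n)/W_\delta(V_n)]\ge\rho m_n\ge\rho h(0).
$$

The series in (5) therefore diverge, which forces $F\ge\delta$. ∎

We now prove (1). Assume $\gamma>0$. Both test functions will have frequency $\theta$ of order $\sqrt\gamma$ when $\gamma$ is small, and both will give $\delta$ of order $\gamma\theta$.

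### Upper bound: a raised cosine

For $\theta>0$ let

$$
h(x)=2+\cos\theta x,\qquad \eta(\theta)=\sum_kp(k)(1-\cos\theta k).
$$

Since $p$ is symmetric, $Ph(x)=h(x)-\eta(\theta)\cos\theta x$. Since $1-\cos y\le|y|$ and $h\ge1$,

$$
3\cos\theta x=h(x)-2(1-\cos\theta x)\ge(1-2\theta|x|)\,h(x).
$$

If $\theta$ solves $\eta(\theta)=3\gamma$, it follows that

$$
Ph(x)\le(1-\gamma+2\gamma\theta|x|)\,h(x)\le W_{2\gamma\theta}(x)\,h(x),
$$

and the lemma gives $F\le2\gamma\theta$.

Put $\theta_0=2\sqrt{\gamma/p(1)}$. If $\theta_0\le1$, then

$$
\eta(\theta_0)\ge2p(1)(1-\cos\theta_0)\ge\tfrac34p(1)\theta_0^2=3\gamma .
$$

As $\eta$ is continuous and $\eta(0)=0$, there is a solution $\theta\in(0,\theta_0]$, and so $F\le2\gamma\theta_0$. If $\theta_0>1$, the same bound follows from (4). This is the upper bound in (1).

### Lower bound: one arch of a cosine

Now let $h(x)=\cos\theta x$ for $|\theta x|<\pi/2$, and $h(x)=0$ otherwise. For all integers $x$ and $k$,

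$$
h(x+k)+h(x-k)\ge(2-\theta^2k^2)\,h(x). \tag{6}
$$

Indeed, the right side is nonpositive unless $|\theta x|<\pi/2$ and $|\theta k|<\sqrt2$. In that case both points $y=x\pm k$ satisfy $|\theta y|<3\pi/2$, and on this range $h(y)\ge\cos\theta y$. The left side is then at least $2\cos\theta k\cos\theta x\ge(2-\theta^2k^2)h(x)$.

Averaging (6) against $p(k)$ gives $Ph\ge(1-\sigma^2\theta^2/2)h$. Choose

$$
\frac1\theta=\sigma\sqrt{\frac1\gamma+\frac12},\qquad \delta=\frac{\gamma}{2+\pi/\theta}.
$$

On the support of $h$ we have $\delta(1+|x|)\le\gamma/2$, and hence

$$
1-\frac{\sigma^2\theta^2}2=\frac1{1+\gamma/2}\ge e^{-\gamma/2}\ge W_\delta(x).
$$

Thus $Ph\ge W_\delta h$ on all of $\mathbb Z$, and the lemma gives $F\ge\delta$. This is the lower bound in (1).

### End of the proof of Theorem 1

The smooth function $\gamma(\beta)=\log\kappa+\log\coth(\beta/4)-\beta$ tends to $+\infty$ as $\beta\downarrow0$ and to $-\infty$ as $\beta\to\infty$. Its derivative is

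$$
\gamma'(\beta)=-1-\frac1{2\sinh(\beta/2)}<0.
$$

So it has a unique zero $\beta_c$. For $\beta\ge\beta_c$, (4) gives $F=0$. For $\beta<\beta_c$, (1) gives $F>0$. This proves part 2.

Finally, $\gamma(\beta_c-\varepsilon)=\varsigma\varepsilon+O(\varepsilon^2)$, while $\sigma$ and $p(1)$ are positive and continuous in $\beta$. So (1) gives part 3. ∎

## 5. Complement: the sharp expansion

We prove Theorem 2 with the same lemma. We use these standard facts about the Airy function [DLMF, Chapter 9]:

* $\operatorname{Ai}''(t)=t\operatorname{Ai}(t)$;
* $\operatorname{Ai}>0$ on $[-2,\infty)$;
* $\operatorname{Ai}$ and its derivatives decay faster than any power at $+\infty$.

In particular, $-\lambda$ is a simple zero of $\operatorname{Ai}'$. Below, $s>0$ is small, and all estimates are uniform in $x\in\mathbb Z$ and $\beta\in[\beta_c/2,\beta_c]$.

**Step 1: an approximate solution.** Let $\Delta\psi(x)=\psi(x+1)-2\psi(x)+\psi(x-1)$, and put

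$$
D=\frac{\sigma^2}2=\frac{e^{-\beta/2}}{(1-e^{-\beta/2})^2}.
$$

The function $p-D\Delta p$ vanishes away from $0$ and has sum $1$, so it is the indicator of $\{0\}$. Consequently

$$
P(\psi-D\Delta\psi)=\psi\qquad\text{for every bounded }\psi. \tag{7}
$$

Uniformly for $b\in[0,2]$,

$$
\frac{\operatorname{Ai}(-b+s)-\operatorname{Ai}(-b-s)}{2s}=\operatorname{Ai}'(-b)+O(s^2).
$$

By the intermediate value theorem, the left side vanishes at some $b=\lambda_s=\lambda+O(s^2)$. Put

$$
\tau=Ds^2,\qquad t=t(x)=s|x|-\lambda_s\ge-2,\qquad \psi(x)=\operatorname{Ai}(t),\qquad \varphi(x)=e^{-\tau t}\psi(x).
$$

We have $\Delta\psi(x)=\operatorname{Ai}(t+s)-2\operatorname{Ai}(t)+\operatorname{Ai}(t-s)$ for every $x$. At $x=0$ this holds by the choice of $\lambda_s$. Taylor's formula and the Airy equation now give

$$
\psi-D\Delta\psi=(1-\tau t)\psi+O(\tau^2)=\varphi+O(\tau^2).
$$

The second equality uses $|e^{-y}-1+y|\le y^2$ for $y\ge-1$, and the boundedness of $t^2\operatorname{Ai}(t)$ on $[-2,\infty)$. By (7), there is a constant $C>0$ with

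$$
|P\varphi-\psi|\le C\tau^2. \tag{8}
$$

**Step 2: add or subtract a constant.** Let $B=8C/\min_{[-2,2]}\operatorname{Ai}$, and define

$$
h_\pm=\varphi\pm C\tau,\qquad U_\pm=e^{\tau t\pm B\tau^2}.
$$

Take $s$ so small that $\tau\le1$ and $B\tau\le1$. Then $|e^{\pm B\tau^2}-1|\ge B\tau^2/2$ and $U_\pm-1\ge\tau(t-1)$. With (8), this yields

$$
\begin{aligned}
\pm(U_\pm h_\pm-Ph_\pm)&=|e^{\pm B\tau^2}-1|\,\psi+C\tau(U_\pm-1)\pm(\psi-P\varphi)\\
&\ge\tau^2\Big[\tfrac B2\operatorname{Ai}(t)+C(t-2)\Big]\ \ge\ 0 .
\end{aligned}
$$

The last inequality is clear for $t\ge2$, and holds on $[-2,2]$ by the choice of $B$.

Thus $h_+$ is positive and bounded, with $Ph_+\le U_+h_+$. The function $h=\max(h_-,0)$ has finite support, is positive at $0$ for small $s$, and satisfies

$$
Ph\ge\max(Ph_-,0)\ge U_-h.
$$

**Step 3: comparison.** Take $\delta=\tau s$, so that $\tau=D^{1/3}\delta^{2/3}$. Then

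$$
\log(W_\delta/U_\pm)=\delta+\lambda_s\tau\mp B\tau^2-\gamma,
$$

which does not depend on $x$. Put $R_\pm(\delta)=\delta+\lambda D^{1/3}\delta^{2/3}\pm C'\delta^{4/3}$, with $C'$ a sufficiently large constant. Applying the lemma to $h_+$ and to $h$ gives, for all small $\delta>0$,

$$
\gamma\le R_-(\delta)\ \Longrightarrow\ F\le\delta,\qquad\qquad \gamma\ge R_+(\delta)\ \Longrightarrow\ F\ge\delta .
$$

For $\beta$ slightly below $\beta_c$, (1) shows that $0<F=O(\gamma^{3/2})$. Let $\delta\uparrow F$ in the contrapositive of the first implication, and $\delta\downarrow F$ in that of the second. We obtain $R_-(F)\le\gamma\le R_+(F)$, and hence

$$
\gamma-F=\lambda D^{1/3}F^{2/3}\,(1+O(\gamma)).
$$

With $K_\beta=\lambda^{-3/2}D^{-1/2}$, this gives

$$
F=K_\beta(\gamma-F)^{3/2}(1+O(\gamma))=K_\beta\gamma^{3/2}-\tfrac32K_\beta\gamma^{1/2}F+O(\gamma^{5/2}).
$$

In particular $F=K_\beta\gamma^{3/2}+O(\gamma^2)$. Substituting this on the right,

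$$
F=K_\beta\gamma^{3/2}-\tfrac32K_\beta^2\gamma^2+O(\gamma^{5/2}).
$$

At $\beta=\beta_c-\varepsilon$ we have $K_\beta=K+O(\varepsilon)$ and $\gamma=\varsigma\varepsilon+O(\varepsilon^2)$. Theorem 2 follows. ∎
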